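# An elementary proof of Tiba's extension theorem, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a smooth negative plurisubharmonic exhaustion of a bounded domain $\Omega\subset\mathbb C^n$. Tiba proved that, for $n\ge4$, holomorphic functions on a connected neighborhood of $\operatorname{supp}(i\partial\bar\partial\varphi)^{n-3}$ extend to $\Omega$. We give a short proof by analytic continuation, with no $\bar\partial$-equation and no $L^2$ theory. The same proof works for $n\ge2$ with the exponent $n-1$. This exponent is optimal, and the result answers a question of Tiba.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C^n$ is a nonempty bounded open set, and $\varphi$ is a negative smooth plurisubharmonic function on $\Omega$ with $\varphi(z)\to0$ as $z\to\partial\Omega$. Supports are taken in $\Omega$.

### Previous results

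Tiba [6, Theorem 1] proved that if $\Omega$ is a domain and $n\ge4$, then every holomorphic function on a connected open neighborhood of $\operatorname{supp}(i\partial\bar\partial\varphi)^{n-3}$ extends to $\Omega$. He asked whether $n-3$ can be replaced by $n-1$. His proof solves $\bar\partial$ with Donnelly–Fefferman type estimates for a degenerating family of complete Kähler metrics. It then passes to the limit using an interior estimate for Monge–Ampère measures.

Lee and Nagata [3] simplified the proof and obtained the exponent $n-2$ for $n\ge3$. To my knowledge, theirs is the simplest previous proof and the best previous exponent. It uses:

- the Hörmander–Demailly existence theorem;
- Donnelly–Fefferman type estimates in two bidegrees;
- $L^2$ Serre duality for a complete Kähler metric;
- an integrability lemma of Tiba and a boundary uniqueness lemma derived from one of Ohsawa.

Tiba [7] later applied their method to vector bundles and higher cohomology near $\operatorname{supp} i\partial\bar\partial\varphi$, on Stein manifolds of dimension at least three.

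### What is new

**Theorem.** *Let $n\ge2$ and $K=\operatorname{supp}(i\partial\bar\partial\varphi)^{n-1}$. Let $f$ be holomorphic on an open neighborhood $V\subset\Omega$ of $K$. Then there is a unique holomorphic function $F$ on $\Omega$ that equals $f$ on a neighborhood of $K$. If $V$ is connected, then $F=f$ on $V$.*

Since $K\subset\operatorname{supp}(i\partial\bar\partial\varphi)^k$ for $1\le k\le n-1$, this contains the theorems of Tiba and of Lee–Nagata in full, and answers Tiba's question. The exponent $n$ does not work (Section 4).

The proof needs none of the tools listed above. It uses only calculus, including one integration by parts, and first facts of function theory: Cauchy's estimates, the identity and open mapping theorems, and the maximum principle.

The idea is that, outside $K$, the Levi form of $\varphi-\varepsilon|z|^2$ has two negative eigenvalues. Holomorphic functions therefore extend *outward* across its level sets there (Lemma 1). We start below the minimum and raise the level. Lemma 2 ensures that the continuation agrees with $f$ whenever it reaches a new point of $K$.

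Continuation across level sets is a classical method of Hartogs, Levi, Rothstein [5] and Andreotti–Grauert [1]; see also Merker–Porten [4]. Lemma 1 is a known fact from that theory, and part (a) of the proof below uses the Cartan–Thullen argument [2]. Lemma 2 is a variant of the familiar maximum principle on the support of a closed positive current. We prove both lemmas in full, so no result from the references is needed.

## 2. Two local lemmas

We write $B(p,r)$ for the open ball in $\mathbb C^n$, and $L_pu(v)=\sum u_{z_j\bar z_k}(p)v_j\bar v_k$ for the Levi form of $u$ at $p$.

**Lemma 1.** *Let $\rho$ be a real $C^2$ function on an open neighborhood of $p\in\mathbb C^n$, and put $D=\{\rho<\rho(p)\}$. Suppose that $L_p\rho$ is negative definite on a two-dimensional complex subspace $E$. Then for every $F\in\mathcal O(D)$ there are a ball $B$ centered at $p$ and $G\in\mathcal O(B)$ with $G=F$ on $B\cap D$.*

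*Proof.* Assume $p=0$ and $\rho(0)=0$. Taylor's formula gives $c,r>0$ and a holomorphic polynomial $P$ on $E$, of degree at most two and with $P(0)=0$, such that
$$
\rho(z)\le \operatorname{Re}P(z)-c|z|^2\qquad(z\in E,\ |z|\le r).\tag{1}
$$
We may assume $P\not\equiv0$; otherwise replace $P$ by a small quadratic monomial and halve $c$.

**(a)** *There is $\delta>0$ such that, for some points $q\in D$ arbitrarily close to $0$, the Taylor series of $F$ at $q$ converges on $B(q,\delta)$.*

By (1), the compact set $M=\{z\in E:|z|=r,\ \operatorname{Re}P(z)\le0\}$ lies in $D$. Cauchy's estimates give $C,\delta>0$ such that
$$
|\partial^\alpha F|\le C\,\alpha!\,\delta^{-|\alpha|}\quad\text{on } M,\qquad\text{for all }\alpha\in\mathbb N^n.
$$
Since $P$ is an open map, there are $q\in E\cap B(0,r)$ arbitrarily close to $0$ with $\operatorname{Re}P(q)<0$. For such $q$, the piece of complex curve $\{z\in E:|z|\le r,\ P(z)=P(q)\}$ lies in $D$ by (1), and its boundary lies in $M$. By the maximum principle on this curve, the same estimates hold at $q$. This proves (a).

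**(b)** *Put $N=B(0,\delta/2)$. There is a ball $B=B(0,b)\subset N$ such that $B\cap D$ lies in a single component of $N\cap D$.*

There is a holomorphic germ $\gamma:(\mathbb C,0)\to(E,0)$ with $\gamma'(0)\ne0$ and $P\circ\gamma=0$. If $dP(0)\neq0$, this follows from the implicit function theorem. Otherwise $P$ is a quadratic form in two variables, so it vanishes on a line.

For $w\in\mathbb C^n$ near $0$, put $u_w(\zeta)=\rho(w+\gamma(\zeta))$. We have $\Delta u_0(0)=4L_0\rho(\gamma'(0))<0$, and (1) gives $u_0(\zeta)<0$ for small $\zeta\ne0$. So we can choose first $a>0$ and then $b>0$ such that, for all $w\in B=B(0,b)$:

- $w+\gamma(\zeta)\in N$ and $\Delta u_w(\zeta)<0$ for $|\zeta|\le a$;
- $u_w(\zeta)<0$ for $|\zeta|=a$.

Then $S=\{w+\gamma(\zeta):w\in B,\ |\zeta|=a\}$ is a connected subset of $N\cap D$.

Let $w\in B\cap D$, so that $u_w(0)<0$. The component of $0$ in $\{|\zeta|\le a:u_w(\zeta)<0\}$ must reach the circle $|\zeta|=a$. Otherwise the superharmonic function $u_w$ would vanish on the boundary of this component, contrary to the minimum principle. The image of the component under $\zeta\mapsto w+\gamma(\zeta)$ therefore joins $w$ to $S$ within $N\cap D$. This proves (b).

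Now take $q\in B$ as in (a), and let $G$ be the sum of the Taylor series of $F$ at $q$. It is holomorphic on $B(q,\delta)\supset N$ and equals $F$ near $q$. By (b) and the identity theorem, $G=F$ on $B\cap D$. ∎

We return to the setting of the Theorem. Let $0\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the Levi form of $\varphi$; they are continuous functions on $\Omega$. The closed positive form $T=(i\partial\bar\partial\varphi)^{n-1}$ is nonzero exactly where $\lambda_2>0$. Thus $K$ is the closure in $\Omega$ of the open set $\{\lambda_2>0\}$.

Choose $R$ with $\Omega\subset B(0,R)$, fix $\varepsilon>0$, and from now on let
$$
\rho=\rho_\varepsilon=\varphi+\varepsilon(R^2-|z|^2).
$$

**Lemma 2.** *If $p\in K$ and $\lambda_2(p)=0$, then every ball $B=B(p,r)$ contains a point of $K$ at which $\rho<\rho(p)$.*

*Proof.* Shrink $B$ so that $B\Subset\Omega$ and $\lambda_1<\varepsilon/(2n)$ on $B$. Put
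$$
\sigma=\rho-\rho(p)+\tfrac\varepsilon2|z-p|^2,\qquad \beta=i\partial\bar\partial|z|^2 .
$$
Then $i\partial\bar\partial\sigma=i\partial\bar\partial\varphi-\frac\varepsilon2\beta$. Diagonalizing at each point gives
$$
i\partial\bar\partial\sigma\wedge T
=\Big(\lambda_1\cdots\lambda_n-\frac{\varepsilon}{2n}\sum_j\prod_{k\ne j}\lambda_k\Big)\beta^n
\le\Big(\lambda_1-\frac{\varepsilon}{2n}\Big)\lambda_2\cdots\lambda_n\,\beta^n .
$$
On $B$ this is nonpositive, and it is negative wherever $T\ne0$.

Suppose that $\rho\ge\rho(p)$ on $K\cap B$. Then $\sigma\ge\frac\varepsilon2|z-p|^2$ there. Choose a smooth nonincreasing function $h\ge0$ on $\mathbb R$ with $h(0)=1$ and $h(s)=0$ for $s\ge\varepsilon r^2/8$. The form $h(\sigma)\,i\bar\partial\sigma\wedge T$ vanishes on $B\setminus B(p,r/2)$, so Stokes' theorem gives
$$
0=\int_B h'(\sigma)\,i\partial\sigma\wedge\bar\partial\sigma\wedge T+\int_B h(\sigma)\,i\partial\bar\partial\sigma\wedge T .
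$$
Both integrands are nonpositive. The second is negative at points close to $p$ where $T\neq0$, and such points exist because $p\in K$. This is a contradiction. ∎

## 3. Proof of the Theorem

Call a holomorphic function on an open set $U\subset\Omega$ *admissible* if it equals $f$ near every point of $K\cap U$. We want an admissible function on $\Omega$.

For $t\le0$ put $D_t=\{\rho<t\}$. Since $\rho\ge\varphi$, the set $\{\rho\le t\}$ is compact for $t<0$, and $D_t$ is empty for $t\le\min\varphi$.

If $\lambda_2(p)=0$, the kernel of $L_p\varphi$ has dimension at least two, and $L_p\rho(v)=-\varepsilon|v|^2$ on it. So Lemma 1 applies at $p$, and $p$ is not a local minimum of $\rho$. In particular, **every local minimum of $\rho$ lies in $K$.**

**Step 1: uniqueness.** By compactness of the sublevel sets, $\rho$ attains a minimum on each component of $D_t$, for $t\le0$. Hence each component meets $K$, and $D_t$ carries at most one admissible function.

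Now let $t$ be the supremum of those $s\le0$ for which $D_s$ carries an admissible function. By uniqueness, these functions patch to an admissible function $F$ on $D_t=\bigcup_{s<t}D_s$. We claim that $t=0$. Suppose instead that $t<0$.

**Step 2: local continuation.** *For each $p$ with $\rho(p)=t$, there are a ball $B_p=B(p,r_p)\subset\Omega$ and an admissible $G_p\in\mathcal O(B_p)$ with $G_p=F$ on $B_p\cap D_t$.*

If $\lambda_2(p)>0$, take $B_p\subset K$ and $G_p=f$.

If $\lambda_2(p)=0$, take $B_p$ and $G_p$ from Lemma 1. It remains to arrange admissibility.

- If $p\notin K$, shrink $B_p$ so that it misses $K$.
- If $p\in K$, shrink $B_p$ so that $B_p\subset V$. By Lemma 2, $B_p$ contains a point of $K\cap D_t$. Near that point $G_p=F=f$, so $G_p=f$ on all of $B_p$.

**Step 3: gluing.** Put $B'_p=B(p,r_p/2)$. Suppose that $B'_p$ meets $B'_q$, where $r_q\le r_p$. Then $q\in B_p\cap B_q$.

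If $q\in K$, then $G_p=f=G_q$ near $q$. If $q\notin K$, then $q$ is not a local minimum of $\rho$. The open set $B_p\cap B_q\cap D_t$ is then nonempty, and $G_p=F=G_q$ on it. In either case the identity theorem gives $G_p=G_q$ on the convex set $B_p\cap B_q$.

Thus $F$ and the $G_p$ define an admissible function on $D_t\cup\bigcup_pB'_p$. This open set contains $\{\rho\le t\}$, which is the intersection of the nested compact sets $\{\rho\le s\}$ with $t<s<0$. So it contains $D_s$ for some $s\in(t,0)$, contrary to the definition of $t$. Hence $t=0$.

**Step 4: exhaustion.** We have shown that, for every $\varepsilon>0$, the set $\{\rho_\varepsilon<0\}$ carries exactly one admissible function. These sets increase to $\Omega$ as $\varepsilon\downarrow0$. The functions therefore patch to a unique admissible function $F$ on $\Omega$.

Finally, $K\ne\emptyset$ by Step 1. If $V$ is connected, the identity theorem gives $F=f$ on $V$. ∎

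## 4. Two remarks

**The exponent $n-1$ is optimal.** Let $\chi$ be a smooth convex function on $\mathbb R$ that is constant near $-\infty$ and satisfies $\chi(s)=s$ for $s\ge-2$. On the unit ball, $\varphi=\chi(\log|z|^2)$ satisfies our hypotheses, and $(i\partial\bar\partial\varphi)^n=0$ for $|z|>1/e$. So $V=B(0,1/2)$ is a connected neighborhood of $\operatorname{supp}(i\partial\bar\partial\varphi)^n$. The function $1/(1-2z_1)$ is holomorphic on $V$ and does not extend to the unit ball.

**Unbounded exhaustions.** The Theorem also holds for any open set $\Omega\subset\mathbb C^n$, $n\ge2$, with a smooth plurisubharmonic function $\varphi$ whose sublevel sets $\{\varphi\le c\}$, $c\in\mathbb R$, are all compact. Apply it to $\varphi-c$ on $\{\varphi<c\}$, let $c\to\infty$, and patch by uniqueness. This gives [6, Corollary 2], again with the exponent $n-1$.
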